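\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\vv}{\mathsf v}
\newcommand{\nn}{\mathsf n}
\newcommand{\ww}{\mathsf w}
\newcommand{\fp}{\mathrm{f.p.}\!}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Division algebras and the Hunter-Saxton system]{Division algebras, constant curvature, and the Hunter-Saxton system}
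\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lenells showed that the semidirect product of a group of circle diffeomorphisms with the loop group of $U(1)$, equipped with the metric of the two-component Hunter-Saxton system, is isometric to part of a sphere. We replace $U(1)$ by an arbitrary Lie group $H$ and determine all right-invariant metrics of constant curvature $\kappa$, with no assumption on the form of the metric. Such metrics exist exactly when the Lie algebra of $H$ is the imaginary part of $\R$ (any $\kappa$), of $\C$ ($\kappa\ge0$), or of $\HH$ ($\kappa>0$), and we list them explicitly. In particular, the group of the Hunter-Saxton equation carries hyperbolic metrics. We also describe the homogeneous spaces of constant curvature of the analogous groups over any closed manifold.
\end{abstract}

\maketitle

\noindent{\small{\sc AMS Subject Classification (2020)}: 58D05, 58B20, 17B66, 35Q53.}

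\noindent{\small{\sc Keywords}: Diffeomorphism groups, loop groups, constant curvature, Madelung transform.}

\section{Introduction}
Since Arnold's work on ideal fluids \cite{A}, many evolution equations have been recognized as geodesic equations of right-invariant metrics on diffeomorphism groups. As a rule, the curvature of these metrics changes sign \cite{KLMP2}. A few metrics related to the Hunter-Saxton (HS) equation behave very differently. Lenells proved that $\varphi\mapsto\sqrt{\varphi_x}$ identifies the group $\Diff_0(S^1)$ of circle diffeomorphisms fixing a point with part of the unit sphere in $L^2(S^1;\R)$ \cite{L1}. Kohlmann found that the group of the two-component Hunter-Saxton (2HS) system also has constant curvature \cite{K}. Lenells then showed in \cite[Theorem 3.1]{L2} that this group is isometric to part of the unit sphere in $L^2(S^1;\C)$.

These results have been extended in several directions. There are versions on any closed manifold \cite{KLMP1,LY}, a flat version on the line \cite{BBM}, a pseudo-Riemannian version \cite{LW}, and a magnetic version \cite{Ma}. Khesin, Misio\l ek and Modin identified the isometry with the Madelung transform and proved its K\"ahler property in every dimension \cite{KMM}. Khesin and Modin have studied wave functions with zeros \cite{KM2} and, in connection with optimal transport, the transitive action of diffeomorphisms and $SO(k)$-valued gauge transformations on vector half-densities \cite{KM1}. These papers concern particular metrics and do not determine which metrics have constant curvature.

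Here we answer this question for the groups
$$G_H=\Diff_0(S^1)\,\circledS\, C^\infty(S^1;H),$$
where $H$ is any finite-dimensional Lie group. The metric is not assumed to be local, rotation-invariant, or of Sobolev type, and its behavior at the fixed point is unrestricted. We prove that constant curvature $\kappa$ occurs exactly when the Lie algebra $\h$ of $H$ is the imaginary part of an associative real division algebra $\F$, with the following signs:
\begin{equation}\label{table}
\begin{array}{c|c|c}
\h&\F&\text{possible curvatures}\\ \hline
0&\R&\text{all }\kappa\\
\mathfrak u(1)&\C&\kappa\ge0\\
\mathfrak{su}(2)&\HH&\kappa>0
\end{array}
\end{equation}
Theorem \ref{mainth} gives a formula for every such metric. Those of positive curvature are induced by twisted Madelung transforms into spheres, and the isometry of \cite{L2} is the simplest complex example. The hyperbolic metrics are of a different kind: they contain a term concentrated at the fixed point.

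We also consider homogeneous spaces of $\Diff(M)\,\circledS\, C^\infty(M;H)$ for a closed manifold $M$. In this case only positive curvature occurs, and the metric always comes from a sphere of half-densities with values in a flat bundle. For simply connected $M$, the classification reduces to the list of groups acting transitively on finite-dimensional spheres.

The main difficulty is to recover the half-densities from the metric. As in the classical tractor construction (see \cite{BEG}), constant curvature makes the Lie algebra act on a Lorentzian space. Using rapidly oscillating vector fields, we show that the product of two elements with disjoint supports acts as zero. We then recover multiplication by functions from certain quadratic expressions. These are analogues of the differentiators that Billig and Futorny \cite{BF} use for weight modules, and the grading argument we apply to them is in the spirit of Rudakov \cite{R}. A related algebraic problem, the classification of graded flat connections on the Witt algebra, is solved in \cite{KCB}.

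Section \ref{prelsec} fixes the setting. In Section \ref{mainsec}, we state the classification and construct the metrics. Sections \ref{localsec} and \ref{bundlesec} produce the flat bundle, and Section \ref{circlesec} completes the proof by an analysis at the fixed point. Closed manifolds are treated in Section \ref{closedsec}, and Section \ref{conclusionsec} discusses what remains open.

\section{Preliminaries}\label{prelsec}
\noindent{\bf The groups.}
Let $M$ be a closed connected manifold of positive dimension with a smooth positive density $dx$. The product in $\Diff(M)\,\circledS\, C^\infty(M;H)$ is
$$(\varphi,\alpha)(\psi,\beta)=(\varphi\circ\psi,\ \beta\cdot(\alpha\circ\psi)).$$
Right-invariant vector fields are pairs $X=(u,\rho)$ of a smooth vector field and a smooth $\h$-valued function, with bracket
$$[(u,\rho),(u',\rho')]=\bigl([u,u'],\ d\rho'(u)-d\rho(u')+[\rho,\rho']\bigr).$$
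We consider two settings.
\begin{itemize}
\item[(I)] $M=S^1=\R/\mathbb Z$, and $\g$ consists of the pairs with $u(0)=0$. This is the Lie algebra of $G_H$, where $\Diff_0(S^1)$ consists of the smooth orientation-preserving diffeomorphisms fixing $0$. We put $M'=S^1\setminus\{0\}=(0,1)$.
\item[(II)] $M$ is arbitrary, $\g$ consists of all pairs, and $M'=M$.
\end{itemize}
We write $\g_c$ for the ideal of elements with compact support in $M'$.

\medskip
\noindent{\bf Metrics and curvature.}
A \emph{metric} is a nonzero positive semidefinite symmetric bilinear form $\langle\cdot,\cdot\rangle$ on $\g$ which is continuous in the $C^\infty$ topology. In setting (I) we require it to be positive definite, so that it is a right-invariant weak Riemannian metric on $G_H$. In setting (II) we allow a null space, in order to include homogeneous spaces. Let $\m$ be the quotient of $\g$ by the null space. The Levi-Civita connection $\nabla_XY\in\m$ is defined by
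\begin{equation}\label{koszul}
2\langle\nabla_XY,Z\rangle=\langle[X,Y],Z\rangle-\langle[Y,Z],X\rangle+\langle[Z,X],Y\rangle .
\end{equation}
Equivalently, $\nabla_X$ is a skew operator on $\m$ and $\nabla_XY-\nabla_YX=[X,Y]$ in $\m$. The metric has \emph{constant curvature $\kappa$} if this connection exists and
\begin{equation}\label{curv}
[\nabla_X,\nabla_Y]Z-\nabla_{[X,Y]}Z=\kappa\bigl(\langle Y,Z\rangle X-\langle X,Z\rangle Y\bigr)\quad\text{in }\m .
\end{equation}
By the closed graph and Banach-Steinhaus theorems, $\nabla$ is jointly continuous whenever it exists.

\begin{lemma}\label{modulelemma}
Let $\V$ be a $\g$-module with an invariant symmetric bilinear form, and let $f\in\V$ satisfy $(f,f)=1/\kappa$. Suppose that $\g f=f^\perp$ and that the form is positive definite on $f^\perp$. If $\langle X,Y\rangle=(Xf,Yf)$ is a metric, then it has constant curvature $\kappa$.
\end{lemma}
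\begin{proof}
Let $(\nabla_XY)f=XYf+\kappa\langle X,Y\rangle f$, the projection of $XYf$ to $f^\perp$. This connection is skew and torsion-free. Moreover, $(\nabla_X\nabla_YZ)f$ is the projection of $XYZf+\kappa\langle Y,Z\rangle Xf$, which gives (\ref{curv}).
\end{proof}

\begin{remark}\label{prelremark}
1. For $H=U(1)$, the group $G_H$ is the smooth version of the group in \cite{L2}. Our $\rho$ is $i/2$ times the variable used there, so that the 2HS metric is $\int(\frac14u_x^2+|\rho|^2)dx$.

2. We will repeatedly use the following fact. If $B,B'$ are real skew matrices and $[B,B']=jB'$ with $j\ne0$, then $B'=0$. Indeed, $j\operatorname{tr}(B'^2)=\operatorname{tr}([B,B']B')=0$.
\end{remark}

\section{The metrics of constant curvature}\label{mainsec}
We work in setting (I). Let $\F$ be $\R$, $\C$ or $\HH$, and suppose that $\h$ has been identified with the Lie algebra $\im\F$. Let $\lambda,\lambda_0\in\im\F$ commute, and let $\lambda_1\in\R$, with $\lambda_1=0$ unless $\F=\C$. Then $\g$ acts on smooth functions $s:(0,1)\to\F$ by
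\begin{equation}\label{Ddef}
D_Xs=us_x+\tfrac12u_xs+\rho s+s\bigl(\lambda u_x+\lambda_0u_x(0)+\lambda_1\rho(0)\bigr).
\end{equation}
We call a smooth function $f:(0,1)\to\F$ \emph{admissible} if it has no zeros near $0\in S^1$ and
$$\Theta(X)=(D_Xf)f^{-1}$$
extends smoothly across $0\in S^1$ for every $X\in\g$. For example, $(\sin\pi x)^{p/2}$ is admissible for every real $p$.

Put $\nu=|f|^2$. Since $\re\Theta(X)=(u\nu)_x/2\nu$, admissibility implies that, for small $\pm x>0$,
\begin{equation}\label{nuform}
\nu=c_\pm|x|^pg(x),\qquad c_\pm>0,\quad p\in\R,\quad g\text{ smooth},\quad g(0)=1 .
\end{equation}
We set
$$\chi(X)=\re\Theta(X)(0)=\tfrac12(p+1)u_x(0).$$
Hadamard's finite part $\fp\int$ is the constant term in the expansion of $\int_\epsilon^{1-\epsilon}$ as $\epsilon\to0$.

\begin{theorem}\label{mainth}
Let $H$ be any finite-dimensional Lie group. A right-invariant metric on $G_H$ has constant curvature $\kappa$ if and only if, for some identification $\h=\im\F$, some $\lambda,\lambda_0,\lambda_1$ as above, and some admissible $f$, one of the following holds.
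\begin{itemize}
\item[(a)] $\kappa>0$, $p>-1$, $\lambda_1\ne-1$, $f$ has no zeros, $\int\nu\,dx=1/\kappa$, and
$$\|X\|^2=\int_0^1|D_Xf|^2dx .$$
\item[(b)] $\kappa=0$, $p=-1$, $\F\ne\HH$, $f$ has no zeros, $\Theta(X)(0)=0$ for all $X$, and
$$\|X\|^2=\int_0^1|D_Xf|^2dx+\gamma(X)^2 .$$
Here $\gamma=0$ if $\F=\R$. If $\F=\C$, then $\gamma(X)=\gamma_1\im\rho(0)+\gamma_2u_x(0)$ with real constants $\gamma_1\ne0$ and $\gamma_2$.
\item[(c)] $\kappa<0$, $-3<p<-1$, $\F=\R$,
$$\|X\|^2=\int_0^1\bigl(D_Xf-\chi(X)f\bigr)^2dx+\frac{\chi(X)^2}{|\kappa|},$$
and one of the following conditions is satisfied:
\begin{itemize}
\item[(c1)] $p\ne-2$, $f$ has no zeros, and $\fp\int\nu\,dx=1/\kappa$;
\item[(c2)] $p=-2$, $g_x(0)=0$, $c_+=c_-$, $f$ has exactly one zero, this zero is simple, and $\fp\int\nu\,dx=1/\kappa$;
\item[(c3)] $p=-2$, $g_x(0)=0$, $c_+\ne c_-$, and $f$ has no zeros.
\end{itemize}
\end{itemize}
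\end{theorem}

We prove here that these metrics have constant curvature. The converse occupies Sections \ref{localsec}--\ref{circlesec}.

\begin{proof}[Proof of sufficiency]
Let $\V$ consist of the smooth $s:(0,1)\to\F$ for which $\sigma=sf^{-1}$ extends smoothly across $0$, with $\sigma_x(0)=0$ if $p=-2$. Let $\V_0\subset\V$ be given by $\sigma(0)=0$. Near $0$ we have
$$D_X(\sigma f)=\bigl(u\sigma_x+[\rho,\sigma]+\sigma\Theta(X)\bigr)f,$$
and $\Theta(X)_x(0)=0$ when $p=-2$. Hence $\V$ and $\V_0$ are modules. Since $p>-3$, we have $\V_0\subset L^2$, and $D_X$ is skew on $\V_0$.

In cases (a), (c1) and (c2), the form $(s,s')=\fp\int\langle s,s'\rangle dx$ on $\V$ is invariant, because
\begin{equation}\label{fpzero}
\fp\int\bigl(u\langle s,s'\rangle\bigr)_xdx=0 .
\end{equation}
Indeed, the boundary terms contain no constant term if $p\neq-2$. If $p=-2$ and $c_+=c_-$, their constant terms cancel.

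We next solve $D_Xf=s$ for $s\in\V$ (for $s\in\V_0$ in case (b)). The component along $f$ reads
\begin{equation}\label{ode}
(u\nu)_x=2\langle s,f\rangle .
\end{equation}
Near $0$, the substitution $u=xU/g$ turns this into $xU_x+(p+1)U=F$, where $F=2g\re\sigma$. After the linear Taylor polynomial of $F$ has been removed, a smooth solution is $\int_0^1\theta^pF(\theta x)d\theta$. The polynomial part is solvable term by term, since $F(0)=0$ if $p=-1$ and $F_x(0)=0$ if $p=-2$. The smooth germ $u$ is unique unless $p\in\{-1,-2\}$. In those cases the only freedom is to add to $u\nu$, on the two sides of $0$, a multiple of $(c_+,-c_-)$ if $p=-1$, or of $(c_+,c_-)$ if $p=-2$.

The germ gives two primitives of $2\langle s,f\rangle$ on $(0,1)$, one from each end. It extends to a smooth solution on $S^1$ exactly when these agree and, in case (c2), vanish at the zero of $f$. In cases (a), (c1) and (c2), they agree if and only if $(s,f)=0$. In case (c2) the free constant is then fixed by the zero of $f$. In cases (b) and (c3), exactly one choice of the free constant makes them agree. Once $u$ is known, the remaining components of $D_Xf=s$ prescribe $\rho+\lambda_1\rho(0)$.

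In cases (a), (c1) and (c2), it follows that $X\mapsto D_Xf$ is a bijection onto $f^\perp$. In cases (c1) and (c2), expanding the square of $D_Xf-\chi(X)f\in\V_0$ shows that $(D_Xf,D_Xf)$ is the expression in (c), so the form is positive definite on $f^\perp$. Lemma \ref{modulelemma} therefore applies in all three cases.

In case (b), $X\mapsto(D_Xf,\gamma(X))$ is a bijection onto $\V_0\oplus\gamma(\g)$. Let $\nabla_XY$ correspond to $(D_XD_Yf,0)$. This connection is skew and flat. It is torsion-free because $\gamma$ vanishes on brackets.

In case (c3), $X\mapsto D_Xf$ is a bijection onto $\V=\R f\oplus\V_0$. Adjoin a vector $\ww$. Extend the $L^2$ product of $\V_0$ by declaring $f,\ww\perp\V_0$, $(f,f)=1/\kappa$, $(f,\ww)=1$ and $(\ww,\ww)=0$. With $\chi=\chi(X)$ and $b=D_Xf-\chi f$, put
$$Xf=D_Xf-\kappa^{-1}\chi\ww,\qquad Xs=D_Xs-(b,s)\ww\quad(s\in\V_0),\qquad X\ww=-\chi\ww .$$
These operators are skew and induce $D_X$ modulo $\R\ww$. A skew operator with range in $\R\ww$ is zero, so they form a representation. Since $f^\perp$ projects bijectively onto $\V$, we have $\g f=f^\perp$. Finally, $(Xf,Xf)=(b,b)-\chi^2/\kappa$, and Lemma \ref{modulelemma} applies again.
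\end{proof}

\begin{corollary}
The group $G_H$ has a right-invariant metric of constant curvature $\kappa$ if and only if $(\h,\kappa)$ appears in \textup{(\ref{table})}.
\end{corollary}
\begin{proof}
Necessity is contained in Theorem \ref{mainth}. For existence, let $\lambda=\lambda_0=0$. If $\kappa>0$, take $f=\kappa^{-1/2}$ and $\lambda_1=0$. If $\kappa=0$, take $f=(\sin\pi x)^{-1/2}$, with $\lambda_1=-1$ when $\F=\C$. If $\kappa<0$, take $f=|\kappa|^{-1/2}\cot\pi x$, which satisfies (c2).
\end{proof}

\begin{corollary}\label{globalcor}
Let $H$ be the group of unit elements of $\F$, and consider a metric of type \textup{(a)} with $\lambda_1=0$. Then
$$\Phi(\varphi,\alpha)=\sqrt{\varphi_x}\;\alpha\,(f\circ\varphi)\,\varphi_x^{\lambda}\,\varphi_x(0)^{\lambda_0}$$
is an isometric bijection from $G_H$ onto the open set of nowhere vanishing $\sigma$ in the sphere $\{\sigma f:\sigma\in C^\infty(S^1;\F),\ \|\sigma f\|_{L^2}^2=1/\kappa\}$.
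\end{corollary}
\begin{proof}
The same formula, with any $s\in L^2$ in place of $f$, defines an orthogonal right action with generators $D_X$. Hence $\Phi$ preserves the metrics.

Join the identity to $\varphi$ by a path $\varphi_\theta$ with Eulerian velocity $u_\theta$. Then $\sigma_\theta=\Phi(\varphi_\theta,1)f^{-1}$ solves $\partial_\theta\sigma_\theta=(\Theta(u_\theta,0)\circ\varphi_\theta)\sigma_\theta$, so it is smooth and nowhere zero on $S^1$. Thus $\Phi$ maps into the stated set.

Conversely, $\Phi(\varphi,\alpha)=\sigma f$ implies $\int_0^{\varphi(x)}\nu=\int_0^x|\sigma|^2\nu$, which determines $\varphi$ and then $\alpha$. To see that $\varphi\in\Diff_0(S^1)$, we use Moser's argument \cite{Mo}. The functions $\nu_\theta=(1-\theta+\theta|\sigma|^2)\nu$ have the form (\ref{nuform}) and equal integrals. We can therefore solve $(u_\theta\nu_\theta)_x=-\partial_\theta\nu_\theta$ as in (\ref{ode}), and $\varphi$ is the inverse of the time-one flow of $u_\theta$.
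\end{proof}

\begin{remark}
1. For $f=1$ and $\lambda=\lambda_0=0$, we have $\Phi=\sqrt{\varphi_x}\,\alpha$, and $\Phi_t=\Phi\cdot(q\circ\varphi)$ along a curve, where $q=\frac12u_x+\rho$. Great circles thus correspond to $q_t+uq_x+q^2=\text{const}$, which gives
$$u_{txx}=-2u_xu_{xx}-uu_{xxx}+2(|\rho|^2)_x,\qquad\rho_t=-(\rho u)_x .$$
For $\F=\R$ and $\F=\C$ we recover HS, 2HS and the isometries of \cite{L1,L2}. For $\F=\HH$ we obtain a four-component system.

2. Let $\F=\C$ in case (a). The map $(u,\rho)\mapsto(u,i\im\Theta(u,\rho))$ is an automorphism of $\g$ that reduces the metric to $\int\bigl(\frac14(u_x+u\nu_x/\nu)^2+|\rho|^2\bigr)\nu\,dx$. If $\nu$ is smooth and positive on $S^1$, a change of variable makes it constant. Up to automorphisms and scaling, the 2HS metric is therefore the only spherical metric with a nonsingular weight.

3. The choice $f=\cot\pi x$ gives the following metric of curvature $-1$ on $\Diff_0(S^1)$:
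$$\|u\|^2=\int_0^1\Bigl(\frac{u_x+u_x(0)}2\cot\pi x-\frac{\pi u}{\sin^2\pi x}\Bigr)^2dx+\frac{u_x(0)^2}4 .$$
\end{remark}

\section{Locality}\label{localsec}
In this section and the next, we fix a metric of constant curvature $\kappa$ in either setting. In setting (II), all references to the point $0$ are to be ignored.

Let $\D=\R\vv\oplus\m\oplus\R\nn$, and write $Y\vv$ for the class of $Y$ in $\m$. Complete this to an action of $\g$ by
\begin{equation}\label{action}
X(Y\vv)=(\nabla_XY)\vv-\langle X,Y\rangle(\nn+\kappa\vv),\qquad X\nn=0 .
\end{equation}
Since $X(\nn+\kappa\vv)=\kappa X\vv$, equations (\ref{koszul}) and (\ref{curv}) show that $\D$ is a $\g$-module. Extend the inner product of $\m$ to $\D$ by
$$\vv,\nn\perp\m,\qquad(\vv,\vv)=0,\qquad(\vv,\nn)=1,\qquad(\nn,\nn)=-\kappa .$$
This form is invariant and Lorentzian. In particular, a subspace on which it is nonpositive has dimension at most one.

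For $a,b\in\D$ and $X,Y\in\g$, let
$$\mu_{a,b}(X)=(Xa,b),\qquad K_{a,b}(X,Y)=(Xa,Yb).$$
By joint continuity, there is an integer $k$, \emph{independent of $a$ and $b$}, such that these functionals are continuous in the $C^k$ norm. We regard them as distributions on $M'$ and $M'\times M'$. Let $\mathcal L_Z$ be the action on distributions dual to the bracket, so that $(\mathcal L_Z\mu)(X)=-\mu([Z,X])$. Invariance of the form gives
\begin{equation}\label{equiv}
\mathcal L_Z\mu_{a,b}=\mu_{Za,b}+\mu_{a,Zb},\qquad\mathcal L_ZK_{a,b}=K_{Za,b}+K_{a,Zb}.
\end{equation}

\begin{lemma}\label{smoothlemma}
Each $\mu_{a,b}$ is smooth on $M'$, and each $K_{a,b}$ is smooth off the diagonal.
\end{lemma}
\begin{proof}
Let $x\ne y$. In (\ref{equiv}), take $Z$ equal to a coordinate vector field near one of these points and to zero near the other. By iteration, every partial derivative of $K_{a,b}$ near $(x,y)$ is a finite sum of distributions $K_{a',b'}$. All derivatives thus have order at most $k$ in each variable. Hence the localized Fourier transform decays rapidly. The argument for $\mu_{a,b}$ is the same.
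\end{proof}

We extend all operations complex linearly. Given a real function $\phi$, write $X_N=e^{iN\phi}X$ for $N\in\R$. Then
\begin{equation}\label{osc}
[X_N,X'_{-N}]=[X,X']-iN\,X*X',\qquad X*X'=d\phi(u)X'+d\phi(u')X .
\end{equation}
In a chart, let $\phi=y_1$ and let $X'=(\partial_1,0)$ near the support of $X$. Then $X*X'=X+(u_1\partial_1,0)$. Hence every element compactly supported in the chart has the form $X*X'$. In particular, $[\g_c,\g_c]=\g_c$.

\begin{proposition}\label{localprop}
If $X,Y\in\g_c$ have disjoint supports, then $XYa=0$ for all $a\in\D$.
\end{proposition}
\begin{proof}
For commuting $X,Y$ and any $Z\in\g$, equation (\ref{koszul}) reads
\begin{equation}\label{commuting}
2(XY\vv,Z\vv)=\langle[Z,X],Y\rangle+\langle X,[Z,Y]\rangle .
\end{equation}
Take two charts with disjoint compact closures in $M'$, and let $\phi$ be the first coordinate on both. Let $X,X'$ be supported in the first chart and $Y,Y'$ in the second. Let $a_N,b_N$ be any two of the four vectors
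$$X_NY_N\vv,\qquad X_NY'_{-N}\vv,\qquad X'_{-N}Y_N\vv,\qquad X'_{-N}Y'_{-N}\vv .$$
The kernel $K_{\vv,\vv}$ of the metric is smooth on the product of the charts. In each term of (\ref{commuting}), we integrate by parts in the variable not involving $Z$. This gives
$$|(a_N,Z\vv)|\le C_jN^{-j}\|Z\|_{C^1}\qquad\text{for all }j\text{ and all }Z\in\g .$$
Similarly $(a_N,\vv)=O(N^{-\infty})$, while $(a_N,\nn)=0$. By (\ref{action}) and the continuity of $\nabla$, we can write $b_N=Z\vv+c(\nn+\kappa\vv)$ with $\|Z\|_{C^1}+|c|$ bounded by a power of $N$. Therefore $(a_N,b_N)\to0$.

By invariance, $\langle[X_N,X'_{-N}],[Y_N,Y'_{-N}]\rangle$ is a sum of four terms $\pm(a_N,b_N)$. By (\ref{osc}), it is also a polynomial in $N$ whose quadratic coefficient is $-\langle X*X',Y*Y'\rangle$. This coefficient must vanish. A partition of unity now shows that any two elements of $\g_c$ with disjoint supports are orthogonal.

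For such elements $X,Y$, equations (\ref{action}) and (\ref{commuting}) give $XY\vv=0$. Finally,
$$XYZ\vv=ZXY\vv-[Z,X]Y\vv-X[Z,Y]\vv=0$$
for all $Z\in\g$.
\end{proof}

Thus $Y\mapsto\mu_{a,Yb}$, for $Y\in\g_c$, takes smooth sections to smooth sections without enlarging supports. By Peetre's theorem \cite{P}, it is locally a differential operator $A_{a,b}$ with smooth coefficients:
$$K_{a,b}(X,Y)=\int X\cdot A_{a,b}Y\,dx,\qquad X,Y\in\g_c .$$
Its order is at most $2k$, because $K_{a,b}(X_N,Y_{-N})=O(N^{2k})$.

For $x\in M'$, let $\E_x$ be the space of functionals on $\D$ spanned by the components of the maps $a\mapsto\mu_{a,b}(x)$, $b\in\D$.

\begin{lemma}\label{jetlemma}
Let $\ell\in\E_x$.
\begin{itemize}
\item[(a)] We have $\ell(\nn)=0$, and $\ell(X\vv)$ depends only on the $(2k+1)$-jets of $X\in\g$ at $x$ and at $0$. In particular, $\dim\E_x<\infty$.
\item[(b)] If $X=(u,\rho)\in\g_c$ and $u(x)=0$, then $\ell\circ X\in\E_x$.
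\item[(c)] For $X_1,\dots,X_j\in\g_c$, the functional $\ell\circ X_1\cdots X_j$ depends only on the $(2k+j)$-jets of the $X_i$ at $x$.
\end{itemize}
\end{lemma}
\begin{proof}
The density $\mu_{\vv,X\vv}$ represents $\langle\cdot,X\rangle$ on $\g_c$. If the $k$-jet of $X$ at $0$ vanishes, then $X$ is the $C^k$ limit of its cut-offs away from $0$, and so $\mu_{\vv,X\vv}=A_{\vv,\vv}X$. Now
$$2\mu_{X\vv,Y\vv}(Z)=\langle[Z,X],Y\rangle-\langle[X,Y],Z\rangle+\langle[Y,Z],X\rangle .$$
If the $(2k+1)$-jets of $X$ at $x$ and $0$ vanish, then each of the three terms has a density in $Z$ that vanishes at $x$. The same holds for $\mu_{X\vv,\vv}=-\mu_{\vv,X\vv}$. This proves (a).

Part (b) follows from (\ref{equiv}), since $(\mathcal L_X\mu)(x)$ depends only on $\mu(x)$ when $u(x)=0$. For $j=1$, part (c) follows from $\mu_{Xa,b}=-A_{b,a}X$. In general, move a factor that vanishes to high order to the left. Each commutator lowers its order of vanishing by at most one.
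\end{proof}

\section{A flat bundle}\label{bundlesec}
Let $\D'\subset\D$ be a submodule, and let $m$ be the largest order of the operators $A_{a,b}$ with $a,b\in\D'$. Their symbols $S_{a,b}$ of order $m$ are defined by
$$(X_Na,Y_{-N}b)=N^m\int S_{a,b}(d\phi;X,Y)\,dx+O(N^{m-1}),$$
where the left side is a polynomial in $N$.

\begin{lemma}\label{paritylemma}
If $(\g_c\D',\D')\ne0$, then $m$ is even and $m\ge2$. Moreover, for each $\xi\in T_x^*M'$, the symbols define a real positive semidefinite form on $\D'\otimes(T_xM\oplus\h)$.
\end{lemma}
\begin{proof}
If all the operators had order at most zero, then $([X_N,X'_{-N}]a,b)$ would be bounded, and (\ref{osc}) would give $(\g_c\D',\D')=0$. So $m\ge1$.

Let $w_N$ be a fixed complex linear combination of vectors $X_Na$. By Lemma \ref{smoothlemma}, its components along $\vv$ and $\nn$ tend to zero, so $\liminf(w_N,\bar w_N)\ge0$. Localizing, we find that the sesquilinear extension of the symbol is positive semidefinite for every $\xi$. Replacing $\xi$ by $-\xi$ multiplies it by $(-1)^m$. Hence $m$ is even, and the symbol is real.
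\end{proof}

The lemma applies to $\D'=\D$, because the metric is nonzero on $\g_c$.

\begin{proposition}\label{symbolprop}
For $\D'=\D$ we have $m=2$ and
$$S_{a,b}(\xi;X,X')=\tau(a,b)\,\xi(u)\,\xi(u'),$$
where $\tau$ is a positive semidefinite symmetric form on $\D$ with values in $C^\infty(M')$. For all $X\in\g$,
\begin{equation}\label{tauequiv}
\tau(Xa,b)+\tau(a,Xb)=\dv\bigl(\tau(a,b)u\bigr).
\end{equation}
\end{proposition}
\begin{proof}
The operator
$$\Omega(X,\phi)=-\frac1{m!}\frac{d^m}{dN^m}\Big|_{N=0}X_{-N}X_N=-\frac{i^m}{m!}\sum_{j=0}^m(-1)^j\binom mj(\phi^jX)(\phi^{m-j}X)$$
satisfies $(\Omega a,b)=\int S_{a,b}(d\phi;X,X)dx$. It does not change when a constant is added to $\phi$.

Fix a chart $U$ with coordinates $y$. Let $X_0$ be one of the constant elements $(\partial_i,0)$ or $(0,\eta)$, where $X_0\ne(\partial_1,0)$ if $m=2$. For $h\in C_c^\infty(U)$, put $\Omega_h=\Omega(hX_0,y_1)$, and write
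$$(\Omega_ha,b)=\int h^2s_{a,b}\,dy .$$
We claim that all the functions $s_{a,b}$ vanish.

We first prove a nilpotency property. Fix $x\in U$ and translate the coordinates so that $x$ is the origin. Grade the polynomial pairs $(u,\rho)$ by the bracket with $Z_0=2y_1\partial_1+\sum_{i>1}y_i\partial_i$. In computing $\E_x\circ\Omega_h^j$, Lemma \ref{jetlemma}(c) lets us replace $h$ by a Taylor polynomial. Then $\Omega_h$ is a sum of products of weight at least $2m-4$ if $X_0=(\partial_1,0)$, and at least $2m-2$ otherwise. In every case the weight is at least $2$.

By the Poincar\'e-Birkhoff-Witt theorem, a product of weight $w$ is a sum of terms $P\partial^\alpha$. Here $P$ has weight at least $w$ and is a product of elements with $u(x)=0$. By Lemma \ref{jetlemma}, $P$ and $Z_0$ act on the finite-dimensional space $\E_x$, and $P$ shifts the generalized eigenvalues of $Z_0$ by its weight. Hence $\E_x\circ\Omega_h^j=0$ for some $j$ independent of $h$.

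The closed sets $U_j=\{x\in U:\E_x\circ\Omega_h^j=0\text{ for all }h\}$ therefore cover $U$. By Baire's theorem, their interiors have dense union. Let $h$ be supported in the interior of $U_j$. Then $\Omega_hb$ is a sum of vectors $Zb'$ with $Z$ supported there, so $(\Omega_h^ja,\Omega_hb)=0$. Thus $\Omega_h^{j+1}=0$.

The operator $\Omega_h$ is symmetric for the positive semidefinite form $(\Omega_h\cdot,\cdot)$. Being nilpotent, it maps $\D$ into the null space of this form. In other words, its range is totally isotropic, and so its rank is at most one. If $\Omega_ha=0$, then $s_{a,b}=0$ wherever $h\ne0$, by positivity. Hence, on a coordinate box where $h\ne0$, the functions $s_{a,b}$ span a space of dimension at most one.

By (\ref{equiv}) with $Z=\zeta(y_1)\partial_1$ on the box, this space is invariant under all the operators
$$s\mapsto\zeta\,\partial_1s+\varepsilon\,\zeta's .$$
Here $\varepsilon=3-m$ if $X_0=(\partial_1,0)$ and $\varepsilon=1-m$ otherwise, so $\varepsilon$ is odd. Suppose that $s\ne0$ spans the space. Choose two points with different first coordinates at which $s\ne0$. Take $\zeta=\zeta'=0$ at the first point and $\zeta=0$, $\zeta'=1$ at the second. The image of $s$ is then not a multiple of $s$, a contradiction. The claim follows by density.

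The chart was arbitrary and the symbol is positive semidefinite. If $m>2$, the claim would make the whole symbol vanish. So $m=2$, and $S_{a,b}(\xi;X,X')=0$ whenever $\xi(u)=0$ or $\xi(u')=0$. Thus $S_{a,b}=\tau(a,b)\xi(u)\xi(u')$, where $\tau$ might depend on $\xi$. Since $\tau\xi_i\xi_j$ is a quadratic polynomial for all $i,j$, it does not. Taking symbols in (\ref{equiv}) gives (\ref{tauequiv}).
\end{proof}

\begin{theorem}\label{bundleth}
There exist a Euclidean vector bundle $E\to M'$ of positive rank with a flat metric connection $\nabla^E$, and a representation
\begin{equation}\label{DE}
D_X=\nabla^E_u+(\dv u)\bigl(\tfrac12+L\bigr)+r(\rho)+c(X)
\end{equation}
of $\g$ on its sections. Here $L$ is a parallel skew endomorphism, $r$ and $c$ are homomorphisms from $\h$ and $\g/\g_c$ to the parallel skew endomorphisms, and $L$, $r$, $c$ commute with one another. Moreover, there is a linear map $a\mapsto\hat a$ from $\D$ to the smooth sections of $E$ with the following properties.
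\begin{itemize}
\item[(i)] $\widehat{Xa}=D_X\hat a$ and $\hat\nn=0$.
\item[(ii)] For each compactly supported section $s$, there is a unique $s^\vee\in\D$ such that $(s^\vee,b)=\int\langle s,\hat b\rangle dx$ for all $b$. It satisfies $\widehat{s^\vee}=s$.
\item[(iii)] $(a,a)=\int|\hat a|^2dx$ for all $a\in\g_c\D$.
\end{itemize}
\end{theorem}
\begin{proof}
{\bf The bundle.} Let $E_x$ be the quotient of $\D$ by the null space of $\tau(\cdot,\cdot)(x)$, and let $\hat a(x)$ be the class of $a$. The functionals $\tau(\cdot,b)(x)$ belong to $\E_x$. This is seen by evaluating $A_{a,b}Y=\mu_{a,Yb}$ at $x$ for $Y=y_1^2\partial_1$, in coordinates centered at $x$.

Near a given point, choose elements $X_i\in\g$ whose $(2k+1)$-jets at $x$ and $0$ form a basis of all such pairs of jets, for every nearby $x$. Let the $a_i$ be the vectors $\vv$ and $X_i\vv$. By Lemma \ref{jetlemma}(a), every $\hat a$ is locally a combination of the $\hat a_i$ with smooth coefficients. Hence (\ref{tauequiv}) shows that the Gram matrix $\mathsf G=(\tau(a_i,a_j))$ solves linear equations
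$$\partial_l\mathsf G=\Gamma_l\mathsf G+\mathsf G\Gamma_l^T$$
with smooth $\Gamma_l$. Its rank is therefore locally constant. As $M'$ is connected and $\tau\ne0$, the $E_x$ form a smooth Euclidean bundle of positive rank.

{\bf The action.} For a section $s=\sum h_i\hat a_i$, put $D_Xs=\sum\bigl(dh_i(u)\hat a_i+h_i\widehat{Xa_i}\bigr)$. This is well defined, since (\ref{tauequiv}) gives
$$\tau(D_Xs,\hat b)=\dv\bigl(\tau(s,\hat b)u\bigr)-\tau(s,\widehat{Xb}).$$
It is a representation that satisfies the Leibniz rule and (i).

On the elements of $\g_c$ with $u(x)=0$, the operators $D_X-\frac12\dv u$ induce a homomorphism to $\mathfrak{so}(E_x)$. By Lemma \ref{jetlemma}(c), it factors through finite jets at $x$. By Remark \ref{prelremark}.2, it kills the terms of positive weight for the Euler field. For the same reason it kills the fields $y_i\partial_j$ with $i\ne j$, and hence all traceless linear fields. It is thus of the form $(\dv u)(x)L_x+r_x(\rho(x))$, where $r_x$ is a representation of $\h$ commuting with $L_x$.

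It follows that $\nabla^E_u=D_{(u,0)}-(\dv u)(\frac12+L)$, for compactly supported $u$, defines a metric connection. The bracket of $(u,0)$ with $(0,\rho)$ shows that $r$ is parallel. The bracket of two vector fields gives
$$R^E(u,u')+(\dv u')\nabla^E_uL-(\dv u)\nabla^E_{u'}L=0,$$
where $R^E$ is the curvature. Taking $u'(x)=0$ and $\dv u'(x)\ne0$, we find $\nabla^EL=0$, and then $R^E=0$.

For general $X\in\g$, define $c(X)$ by (\ref{DE}). It is a skew bundle endomorphism. Both $D_X$ and $D_X-c(X)$ have commutator $D_{[X,Y]}$ with $D_Y$ for $Y\in\g_c$. So $c(X)$ commutes with these $D_Y$, which means that it is parallel and commutes with $L$ and $r$. Consequently $c$ is a homomorphism.

{\bf Proof of (ii).} Suppose that $c$ vanishes on all multiples of $X$ by functions. Then $D_{X_N}=e^{iN\phi}\bigl(D_X+iN\,d\phi(u)(\frac12+L)\bigr)$, and therefore
\begin{equation}\label{Omega}
\widehat{\Omega(X,\phi)a}=d\phi(u)^2\,\mathsf C\hat a,\qquad\mathsf C=\tfrac14-L^2>0 .
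\end{equation}
We equip $E$ with the inner product $\langle s,s'\rangle=\tau(\mathsf C^{-1}s,s')$, which preserves all the properties established so far. For $X\in\g_c$ and $a'=\Omega(X,\phi)a$, Proposition \ref{symbolprop} gives $(a',b)=\int\langle\hat a',\hat b\rangle dx$. Every function in $C_c^\infty(M')$ is a linear combination of squares $d\phi(u)^2$. Hence every compactly supported section is a linear combination of such sections $\hat a'$. This proves (ii), uniqueness being a consequence of nondegeneracy.

{\bf Proof of (iii).} On the submodule $\mathcal K=\{a:\hat a=0\}$, the operators $A_{a,b}$ have order less than two. By Lemma \ref{paritylemma}, $(\g_c\mathcal K,\mathcal K)=0$. So the submodule $\g_c\mathcal K$ is totally isotropic and has dimension at most one. Since $\g_c=[\g_c,\g_c]$, it acts trivially on this submodule, and then $\g_c\mathcal K=[\g_c,\g_c]\mathcal K=0$. Thus $\mathcal K\perp\g_c\D$. If $a\in\g_c\D$, then $\hat a$ has compact support and $a-\hat a^\vee\in\mathcal K$. Therefore $(a,a)=(\hat a^\vee,a)=\int|\hat a|^2dx$.
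\end{proof}

From now on, let $f=\hat\vv$ and $\nu=|f|^2$. By (\ref{DE}),
\begin{equation}\label{realpart}
\langle D_Xf,f\rangle=\tfrac12\dv(\nu u).
\end{equation}
For a compactly supported section $s$, write $s^\vee=X\vv+\alpha\vv+\beta\nn$. Pairing with $\vv$ and $\nn$ gives $\beta=\int\langle s,f\rangle dx$ and $\alpha=\kappa\beta$. Hence
\begin{equation}\label{onto}
s-\kappa\Bigl(\int\langle s,f\rangle dx\Bigr)f=D_Xf\qquad\text{for some }X\in\g .
\end{equation}
In particular, $f$ is not identically zero.

\section{The fixed point}\label{circlesec}
We now prove the necessity in Theorem \ref{mainth}. Using parallel transport, we identify $E$ with $(0,1)\times\R^d$.

\medskip
\noindent{\bf The division algebra.}
Choose an interval $J$ on which $f\ne0$ and the map $\eta\mapsto r(\eta)f(x)$ from $\h$ to $f(x)^\perp$ has constant rank. This map is injective. Otherwise some nonzero $X=(0,\rho)\in\g_c$ would satisfy $D_Xf=0$, and so $\|X\|=0$ by Theorem \ref{bundleth}(iii).

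It is also onto. Otherwise the sections $s$ supported in $J$ and pointwise orthogonal to $f$ and $r(\h)f$ would form an infinite-dimensional space. By (\ref{onto}) and (\ref{realpart}), each of them equals $D_Xf$ for some $X$ with $(u\nu)_x=0$. On $J$, the section $s$ is the component of $D_Xf$ orthogonal to $r(\h)f$. It is thus determined linearly by $u|_J\in\R\nu^{-1}$ and $c(X)\in\mathfrak{so}(d)$, a contradiction.

Hence $\h=0$ if $d=1$, and $\h=\mathfrak{so}(2)$ if $d=2$. If $d\ge3$, the simply connected group with Lie algebra $\h$ has an open orbit on $S^{d-1}$. An open orbit of isometries is also closed, so the group covers $S^{d-1}$ and is diffeomorphic to it. A compact connected nonabelian Lie group has nonzero third cohomology. Therefore $d=4$, and the group is $SU(2)$ in its standard representation. In all cases we may identify $\R^d=\F$ and $\h=\im\F$ so that $r$ is left multiplication.

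The skew maps commuting with $r$ are the right multiplications by $\im\F$. Suppose that the $(2k+1)$-jet of $X$ at $0$ vanishes. Modulo $\g_c$, we may assume that $X=0$ near a point $x\in J$. Then $c(X)f(x)=\widehat{X\vv}(x)=0$ by Lemma \ref{jetlemma}(a), and so $c(X)=0$. By Remark \ref{prelremark}.2, $c(X)$ therefore depends only on $u_x(0)$ and $\rho(0)$. Thus $D_X$ has the form (\ref{Ddef}) with commuting $\lambda,\lambda_0$, where for now $-\lambda_1$ is any endomorphism of the Lie algebra $\im\F$. If $\F=\HH$, this means that $\lambda_1=0$ or $-\lambda_1\in SO(3)$. We exclude the second possibility below.

If $f(x_0)=0$, then (\ref{onto}) gives $s(x_0)\in\R f_x(x_0)$ for all $s$. So zeros of $f$ are simple and occur only if $\F=\R$.

\medskip
\noindent{\bf Admissibility.}
The space $\hat\D=\R f+D_\g f$ is invariant under every $D_X$. Take $X=(u,0)$ with $u=x$ near $0$. Since $D_X^2f\in\hat\D$, the function $F(y)=f(e^{-y})$ satisfies $|F''|\le C(|F|+|F'|)$ for large $y$. The functions $F$ and $F'$ have no common zero. If $\epsilon$ is a sufficiently small constant and $|F(y)|\le\epsilon^2|F'(y)|$, then Gronwall's inequality and Taylor's formula give
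$$|F(y+\epsilon)|\ge\tfrac\epsilon2|F'(y)|\ge\tfrac\epsilon6|F'(y+\epsilon)| .$$
So there is a sequence $x_j\downarrow0$ along which $\nu>0$ and $x\nu_x/\nu$ is bounded.

Next, apply (\ref{Omega}) with $\rho=0$, and with $u=x^2$ and $\phi=x$ near $0$. As $\mathsf C$ is a scalar, we obtain $hf\in\hat\D$ for a smooth real function $h$ equal to $x^4$ near $0$. By (\ref{realpart}), there are a constant $\alpha$ and a smooth vector field $w$ with $w(0)=0$ such that
$$w\nu_x=Q\nu,\qquad Q=2(h-\alpha)-w_x .$$
Then $|Q(x_j)|\le C|w(x_j)|/x_j$. If $w$ were flat at $0$, then $Q$ and $h-\alpha$ would be flat, which is false. So $w$ vanishes to finite order, and $xQ$ vanishes to at least the same order. Hence $xQ/w$ is smooth near $0$. Solving $x\nu_x=(xQ/w)\nu$ on both sides of $0$ gives (\ref{nuform}).

By (\ref{realpart}), $\re(sf^{-1})$ now extends smoothly across $0$ for every $s\in\hat\D$. Apply this to $D_{(0,\rho)}s=\rho s$, where $\rho=x\eta$ near $0$ and $\eta\in\im\F$. It follows that $x\Theta(X)$ is smooth near $0$. Moreover, $\Theta(X)$ is bounded there, since
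$$|D_Xf|^2=\tfrac12\bigl(u(u\nu)_x\bigr)_x-\langle D_X^2f,f\rangle=O(\nu).$$
Therefore $\Theta(X)$ is smooth near $0$, and $f$ is admissible.

If $\F=\HH$ and $\lambda_1\ne0$, then $\Theta(0,\rho)=\rho-R\rho(0)$, where $R(x)\eta=-f(x)(\lambda_1\eta)f(x)^{-1}$ defines a smooth map $R:S^1\to SO(3)$. Consequently,
\begin{equation}\label{axis}
D_{(0,R\eta)}f=0\qquad\text{whenever }R(0)\eta=\eta .
\end{equation}

\medskip
\noindent{\bf The case $p>-1$.}
Here $\hat\D\subset L^2$, and $D_X$ is skew on $\hat\D$. Pairing (\ref{onto}) with $f$ gives $\kappa\int\nu\,dx=1$. Pairing the identity $D_X^2f=D_{\nabla_XX}f-\kappa\|X\|^2f$ with $f$ then gives $\int|D_Xf|^2dx=\|X\|^2$ for all $X\in\g$. In particular, $X\mapsto D_Xf$ is injective. For $\F=\C$ this excludes $\lambda_1=-1$. For $\F=\HH$ it excludes $\lambda_1\ne0$, by (\ref{axis}) and because every element of $SO(3)$ has an axis. This proves (a), apart from the absence of zeros.

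\medskip
\noindent{\bf The case $p\le-1$.}
Define
$$q(a)=(a,a)-\int|\hat a|^2dx\in[-\infty,\infty),\qquad a\in\D,$$
so that $q(\vv)=-\infty$. For a cut-off function $0\le h\le1$, the vector $a-(h\hat a)^\vee$ has square $(a,a)-\int(2h-h^2)|\hat a|^2dx$. This decreases to $q(a)$ as $h\uparrow1$. If $q$ were negative on all nonzero vectors of a plane, compactness would produce a negative definite plane in $\D$, which is impossible.

Hence for each $a$ there is a real number $\ell(a)$ with $q(a-\ell(a)\vv)\ge0$. Since $\hat a-\ell(a)f\in L^2$, we have $\ell(a)=(\hat af^{-1})(0)$. In particular,
\begin{equation}\label{real}
\Theta(X)(0)=\chi(X)\in\R,\qquad D_Xf-\chi(X)f\in L^2 .
\end{equation}
Taking $u=x^2$ near $0$, for which $\re\Theta=\frac12(p+2)x+O(x^2)$, we see that $p>-3$.

Suppose that $\F=\HH$. Then (\ref{real}) forces $\lambda_1\ne0$ and $R(0)=I$. By (\ref{axis}), the subalgebra $\mathfrak s=\{X:D_Xf\in\R f\}$ contains a copy of $\mathfrak{su}(2)$. It is finite-dimensional, since $(u\nu)_x\in\R\nu$ and $\rho$ is determined by $u$ and $\rho(0)$. By (\ref{action}), it is closed under $\nabla$. Its simply connected group is therefore a complete manifold of constant curvature $\kappa$, on which a nontrivial compact subgroup acts freely by isometries. But $\ell(\nn)=0$ gives $-\kappa=q(\nn)\ge0$, so this contradicts Cartan's fixed point theorem. Thus $\F\ne\HH$ and $\kappa\le0$.

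The space $\ker\ell$ is a submodule. On it, $q$ is a positive semidefinite quadratic form, which is invariant because $p>-3$. It vanishes on $\g_c\D$ by Theorem \ref{bundleth}(iii). Let $\mathcal J$ be the quotient of $\ker\ell$ by the null space of $q$, and let $b(X)\in\mathcal J$ be the class of $X\vv-\chi(X)\vv$. Then
\begin{equation}\label{split}
\|X\|^2=\int|D_Xf-\chi(X)f|^2dx+q(b(X)).
\end{equation}
The map $b$ vanishes on $\g_c$ and is continuous in the $C^k$ norm. So it factors through $k$-jets at $0$, and $\dim\mathcal J<\infty$. It also satisfies
$$b([X,Y])=(X-\chi(X))b(Y)-(Y-\chi(Y))b(X).$$
Near $0$, let $X=(x,0)$, and let $Y=(x^{j+1},0)$ or $Y=(0,x^j\eta)$ with $j\ge1$. By Remark \ref{prelremark}.2, $Y$ acts trivially on $\mathcal J$. Hence $Xb(Y)=(j+\frac{p+1}2)b(Y)$. Since $X$ is skew and $p>-3$, we get $b(Y)=0$. So $b$ depends only on $u_x(0)$ and $\rho(0)$.

Now take $X\in\g_c$ with $\|X\|=1$, and let $W=\nabla_XX$ have first component $w$. Then $W\vv-\kappa\vv-\nn=X^2\vv\in\g_c\D$, so
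\begin{equation}\label{W}
\chi(W)=\kappa,\qquad q(b(W))=q(\nn)=-\kappa .
\end{equation}

If $\kappa=0$, then $\nn$ is $q$-null. Hence $0=(\nn,Y\vv-\chi(Y)\vv)=-\chi(Y)$ for all $Y$, and so $p=-1$. Moreover,
$$-1=\int\langle D_X^2f,f\rangle dx=\tfrac12\int(w\nu)_xdx=-\tfrac12(c_++c_-)w_x(0).$$
Thus $q\circ b$ is a positive semidefinite form in $u_x(0)$ and $\rho(0)$ that has a null vector with $u_x(0)\ne0$. For $\F=\R$ it vanishes. For $\F=\C$ it is the square of a linear form $\gamma$. In the latter case (\ref{real}) gives $D_{(0,i)}f=0$, so $\gamma(0,i)\ne0$. This proves (b), apart from the absence of zeros.

If $\kappa<0$, then $\g$ has trivial center. Indeed, as in \cite{Mi}, a central element $Z$ satisfies $\nabla_ZZ=0$, and (\ref{curv}) then gives
$$\kappa\bigl(\|Y\|^2\|Z\|^2-\langle Y,Z\rangle^2\bigr)=\|\nabla_YZ\|^2\ge0\qquad\text{for all }Y .$$
Since $(0,i)$ is central when $\F=\C$, we must have $\F=\R$. By (\ref{W}), $p\ne-1$ and $q\circ b=\chi^2/|\kappa|$. So (\ref{split}) is the formula in (c).

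\medskip
\noindent{\bf Zeros and normalization.}
It remains to consider $\F=\R$, where we know that $p>-3$. Suppose that $f(x_0)=0$. For compactly supported $s$ with $\int sf\,dx=0$, equation (\ref{onto}) provides $u\in\g$ with $u\nu=2\int_{x_0}^xsf$. A second zero $x_1$ is then impossible, since we may choose $\int_{x_0}^{x_1}sf\ne0$. Choosing instead $\int_{x_0}^1sf\ne0$, we find that $u\nu$ equals the same nonzero constant on both sides of $0$. So $1/\nu$ is smooth near $0$ and vanishes at $0$, which forces $p=-2$ and $c_+=c_-$. Conversely, if $p=-2$ and $c_+=c_-$, then $f$ must have a zero, for otherwise $u=1/\nu$ would be a nonzero element of $\g$ of norm zero.

Finally, let $\kappa<0$ and choose $s$ with $\int sf\,dx=1$. By (\ref{onto}), $\frac12(u\nu)_x=sf-\kappa\nu$ for some $u\in\g$. If $p=-2$, the left side has no term in $1/x$ at $0$, so $g_x(0)=0$. If $p\ne-2$ or $c_+=c_-$, then (\ref{fpzero}) gives $\fp\int\nu\,dx=1/\kappa$. This completes the proof of Theorem \ref{mainth}.\qed

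\section{Closed manifolds}\label{closedsec}
In setting (II) we have $\g_c=\g$, so the term $c(X)$ in (\ref{DE}) is absent. We write $f^\perp$ for the space of smooth sections that are $L^2$-orthogonal to $f$.

\begin{theorem}\label{closedth}
Let $M$ be a closed connected manifold. A metric on the Lie algebra $\g$ of $\Diff(M)\,\circledS\, C^\infty(M;H)$ has constant curvature $\kappa$ if and only if
$$\|X\|^2=\int_M|D_Xf|^2dx,\qquad\kappa\int_M|f|^2dx=1,\qquad D_\g f=f^\perp,$$
for some $(E,L,r)$ as in Theorem \ref{bundleth} and some smooth section $f$ of $E$. In particular, $\kappa>0$.

If $M$ is simply connected, so that $E=M\times\R^d$, then a section $f\not\equiv0$ satisfies $D_\g f=f^\perp$ if and only if the following hold:
\begin{itemize}
\item[(a)] $r(\h)\xi=\xi^\perp$ for every nonzero $\xi\in\R^d$;
\item[(b)] $0$ is a regular value of $f$;
\item[(c)] the set $\{f\ne0\}$ is connected.
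\end{itemize}
\end{theorem}
\begin{proof}
The formula for the metric is Theorem \ref{bundleth}(iii), and the other two conditions follow from (\ref{onto}) and (\ref{realpart}). The converse is Lemma \ref{modulelemma}.

Let $E=M\times\R^d$ and suppose that $D_\g f=f^\perp$. The values $D_Xf(x)$ then fill $\R^d$ at every point $x$. At a zero of $f$ they equal $df(u)$, which gives (b). If $U$ is a component of $\{f\ne0\}$, then $1_Uf$ is orthogonal to $D_\g f$ by (\ref{realpart}). It is therefore a multiple of $f$, which gives (c).

To prove (a), let $\bar H\subset SO(d)$ be the closure of the connected group generated by $r(\h)$. For a smooth $\bar H$-invariant function $\psi$ on $S^{d-1}$, put
$$\Psi(\xi)=|\xi|^2\psi\bigl(|\xi|^{-1-2L}\xi\bigr).$$
This is a $C^1$ function with $d\Psi_\xi((\frac12+L)\xi)=\Psi(\xi)$. Hence $d\Psi_f(D_Xf)=\dv(\Psi(f)u)$ has integral zero. It follows that $\nabla\Psi(f)$ is a constant multiple of $f$, and so $\Psi(f)/|f|^2$ is constant. As $\psi$ is arbitrary, $|f|^{-1-2L}f$ takes its values in a single $\bar H$-orbit $\mathcal O$. Where $f\ne0$, the vector $D_Xf$ is then tangent to $\bigcup_{t>0}t^{1+2L}\mathcal O$, and so $\dim\mathcal O=d-1$. This gives (a) if $d\le2$. If $d\ge3$, the sphere fibers with connected fibers over its quotient by $[\bar H,\bar H]$. This quotient is a torus, and hence a point. So $[\bar H,\bar H]$ is transitive, and (a) follows because its Lie algebra lies in $r(\h)$.

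Conversely, assume (a)--(c) and let $s\in f^\perp$. On a tubular neighborhood of the zero set, use $y=f$ as normal coordinates. Consider the vector fields $V=s\cdot\partial_y$ and $W=((\frac12+L)y)\cdot\partial_y$, and let $\psi_t$ be the flow of $W$. The backward flow is a linear contraction in $y$, so
$$\delta\,dx=\int_0^\infty e^{-t}\,\psi_{-t}^*\bigl((\dv V)\,dx\bigr)\,dt$$
defines a smooth solution of $\delta+\dv(\delta W)=\dv V$. Then $u=V-\delta W$ satisfies $\dv u=\delta$ and $D_{(u,0)}f=s$ near the zero set. After cutting off $u$ and subtracting, we may assume that $s$ has compact support in $\{f\ne0\}$. By (c), the equation $\dv(\nu u)=2\langle s,f\rangle$ has a compactly supported solution there. The remainder $s-D_{(u,0)}f$ is pointwise orthogonal to $f$. By (a), it equals $r(\rho)f$ for a smooth $\rho$.
\end{proof}

\begin{remark}\label{torusremark}
1. For $d\ge2$, condition (a) says that $r(\h)$ is the Lie algebra of a group acting transitively on $S^{d-1}$. By \cite{MS,B}, these groups are $SO(j)$, $U(j)$, $SU(j)$, $Sp(j)$, $Sp(j)U(1)$, $Sp(j)Sp(1)$, $G_2$, $Spin(7)$ and $Spin(9)$. The metrics of \cite{KLMP1} and \cite{LY} correspond to $d=1$ and $d=2$, with $f$ constant and $L=0$.

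2. Condition (a) can fail if $M$ is not simply connected. On $M=\R^2/\mathbb Z^2$, let $\h=0$, $L=0$ and $f=1$. Let $E=M\times\C$ carry the connection $d+i(dy_2-\omega\,dy_1)$. For $u=h_1(\partial_1+\omega\partial_2)+h_2\partial_2$, we have
$$D_{(u,0)}f=\tfrac12\bigl((\partial_1+\omega\partial_2)h_1+\partial_2h_2\bigr)+ih_2 .$$
If $\omega$ is Diophantine, then $\partial_1+\omega\partial_2$ maps onto the smooth functions of zero mean. Hence $D_\g f=f^\perp$, and the metric has curvature one.
\end{remark}

\section{Conclusions and remarks}\label{conclusionsec}
The spheres behind HS and 2HS belong to a list that ends with the quaternions. On $G_H$, constant curvature alone forces the metric to be built from a single $\F$-valued half-density $f$. The sign of the curvature is the sign of $p+1$, where $|f|^2$ behaves like $|x|^p$ at the fixed point. Flat and hyperbolic metrics thus arise only from infinite mass at that point, and they disappear for the full group of a closed manifold.

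We have worked in the smooth category, where the Levi-Civita connection takes smooth fields to smooth fields. One could instead require only that $\nabla_XY$ lie in the Hilbert completion. Lemma \ref{smoothlemma} is then unavailable, and our results do not cover this weaker notion. For manifolds that are not simply connected, we have not made the condition $D_\g f=f^\perp$ explicit, and Remark \ref{torusremark} shows that doing so involves small divisors. It would also be natural to classify the right-invariant locally symmetric metrics on these groups and their quotients, which include the K\"ahler metric of \cite{L2}.

\begin{thebibliography}{99}
\bibitem{A} V. I. Arnold, Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits, {\it Ann. Inst. Fourier} {\bf 16} (1966), 319--361.

\bibitem{BEG} T. N. Bailey, M. G. Eastwood, and A. R. Gover, Thomas's structure bundle for conformal, projective and related structures, {\it Rocky Mountain J. Math.} {\bf 24} (1994), 1191--1217.

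\bibitem{BBM} M. Bauer, M. Bruveris, and P. W. Michor, The homogeneous Sobolev metric of order one on diffeomorphism groups on the real line, {\it J. Nonlinear Sci.} {\bf 24} (2014), 769--808.

\bibitem{BF} Y. Billig and V. Futorny, Classification of simple $W_n$-modules with finite-dimensional weight spaces, arXiv:1304.5458.

\bibitem{B} A. Borel, Le plan projectif des octaves et les sph\`eres comme espaces homog\`enes, {\it C. R. Acad. Sci. Paris} {\bf 230} (1950), 1378--1380.

\bibitem{KLMP1} B. Khesin, J. Lenells, G. Misio\l ek, and S. C. Preston, Geometry of diffeomorphism groups, complete integrability and geometric statistics, {\it Geom. Funct. Anal.} {\bf 23} (2013), 334--366.

\bibitem{KLMP2} B. Khesin, J. Lenells, G. Misio\l ek, and S. C. Preston, Curvatures of Sobolev metrics on diffeomorphism groups, arXiv:1109.1816.

\bibitem{KMM} B. Khesin, G. Misio\l ek, and K. Modin, Geometry of the Madelung transform, {\it Arch. Ration. Mech. Anal.} {\bf 234} (2019), 549--573.

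\bibitem{KM1} B. Khesin and K. Modin, Riemannian geometry of vector and matrix optimal transport, arXiv:2510.02039.

\bibitem{KM2} B. Khesin and K. Modin, Madelung hydrodynamics and Poisson geometry of wave functions, arXiv:2607.01024.

\bibitem{K} M. Kohlmann, The curvature of semidirect product groups associated with two-component Hunter-Saxton systems, arXiv:1010.2363.

\bibitem{KCB} X. Kong, H. Chen, and C. Bai, Classification of graded left-symmetric algebra structures on Witt and Virasoro algebras, arXiv:0706.4229.

\bibitem{L1} J. Lenells, The Hunter-Saxton equation describes the geodesic flow on a sphere, {\it J. Geom. Phys.} {\bf 57} (2007), 2049--2064.

\bibitem{L2} J. Lenells, Spheres, K\"ahler geometry, and the Hunter-Saxton system, {\it Proc. R. Soc. A} {\bf 469} (2013), 20120726; arXiv:1108.2727.

\bibitem{LW} J. Lenells and M. Wunsch, The Hunter-Saxton system and the geodesics on a pseudosphere, arXiv:1201.5002.

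\bibitem{LY} J. Lenells and Z. Yang, A two-component geodesic equation on a space of constant positive curvature, arXiv:1109.2538.

\bibitem{Ma} L. Maier, On Ma\~n\'e's critical value for the two-component Hunter-Saxton system and an infinite-dimensional magnetic Hopf-Rinow theorem, arXiv:2503.12901.

\bibitem{Mi} J. Milnor, Curvatures of left invariant metrics on Lie groups, {\it Adv. Math.} {\bf 21} (1976), 293--329.

\bibitem{MS} D. Montgomery and H. Samelson, Transformation groups of spheres, {\it Ann. of Math.} {\bf 44} (1943), 454--470.

\bibitem{Mo} J. Moser, On the volume elements on a manifold, {\it Trans. Amer. Math. Soc.} {\bf 120} (1965), 286--294.

\bibitem{P} J. Peetre, Une caract\'erisation abstraite des op\'erateurs diff\'erentiels, {\it Math. Scand.} {\bf 7} (1959), 211--218; rectification, {\bf 8} (1960), 116--120.

\bibitem{R} A. N. Rudakov, Irreducible representations of infinite-dimensional Lie algebras of Cartan type, {\it Math. USSR Izv.} {\bf 8} (1974), 836--866.
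\end{thebibliography}

\end{document}
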